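\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title[A first-moment proof for the cVRRW]{A first-moment proof for vertex-reinforced random walks on complete-like graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qin and Tarr\`es \cite{QT} showed that the continuous-time vertex-reinforced random walk (cVRRW) on a complete graph $K_d$, $d\geq 3$, with leaves attached spends a finite time on the leaves, and that its local time at each other vertex is $t/d$ plus a convergent term.

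We derive this theorem from the fact that the entrances to a set and the exits from it alternate. We count both with a non-increasing weight and take expectations, and three explicit weights give the result. The proof needs no Poisson equation, timelines construction, law of large numbers or martingale convergence theorem. The theorem of Limic and Volkov \cite{LV} on the discrete-time walk follows as a corollary.
\end{abstract}
\maketitle

\section{General introduction}

\subsection{Definitions and main results}
Consider a finite connected graph $G=(V,E)$, with adjacency relation $\sim$ and positive weights $(W_x)_{x\in V}$. Given a right-continuous process $(X_t)_{t\geq 0}$ on $V$, set, for $x\in V$,
$$
T_x(t):=\int_0^t\one_{\{X_u=x\}}\,du,\qquad N_x(t):=\sum_{y:\,y\sim x}T_y(t),
$$
and
$$
\lambda_x(t):=W_xe^{N_x(t)},\qquad \pi_x(t):=\frac{\lambda_x(t)}{\sum_{y\in V}\lambda_y(t)}.
$$

\begin{definition}[cVRRW, \cite{QT}]
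The continuous-time vertex-reinforced random walk with weights $(W_x)_{x\in V}$ starts from a given vertex $v_0$. Given its history up to time $t$, it jumps to each neighbor $y$ of $X_t$ at rate $\lambda_y(t)$.
\end{definition}

\begin{definition}[VRRW, \cite{Pem}]
Fix positive numbers $(a_x)_{x\in V}$. The vertex-reinforced random walk starts from $v_0$ and moves in discrete time. Let $Z_x(n)$ be $a_x$ plus the number of its visits to $x$ at times $0,\dots,n$. At step $n+1$ it chooses a neighbor $y$ of its position with probability proportional to $Z_y(n)$.
\end{definition}

The link between the two walks is due to Tarr\`es; see Lemma 4.7 in \cite{Tar} and Proposition 1.1 in \cite{QT}.

\begin{proposition}[\cite{Tar}]\label{mixture}
If the weights $W_x$ are independent with laws $\operatorname{Gamma}(Z_x(0),1)$, then the successive positions of the cVRRW form a VRRW.
\end{proposition}

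We say that $G$ is \emph{complete-like} if $V$ is the disjoint union of a set $S$, which spans a complete graph on $d\geq3$ vertices, and a possibly empty set $\partial S$ of \emph{leaves}. Each leaf has a single neighbor, which lies in $S$. A vertex of $S$ may carry several leaves. Such graphs are among the traps in which the VRRW can localize, see Volkov \cite{Vol} and Bena\"{\i}m and Tarr\`es \cite{BT}. Our purpose is to give a short proof of the following theorem of Qin and Tarr\`es.

\begin{theorem}[Theorem 1.2, \cite{QT}]\label{main}
For the cVRRW on a complete-like graph, with any positive weights and any starting point, the following hold almost surely as $t\to\infty$.
\begin{enumerate}[topsep=0pt,label=(\roman*)]
\item For every $j\in\partial S$, $T_j(\infty)<\infty$ and $\pi_j(t)\to0$.
\item For every $i\in S$, $\pi_i(t)\to 1/d$ and $T_i(t)-t/d$ has a finite limit.
\end{enumerate}
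\end{theorem}

Proposition \ref{mixture} transfers this to discrete time.

\begin{corollary}\label{discrete}
For the VRRW on a complete-like graph, almost surely,
\begin{enumerate}[topsep=0pt,label=(\roman*)]
\item (Theorem 1, \cite{LV}) $Z_i(n)/n\to1/d$ for every $i\in S$;
\item (Corollary 1.3, \cite{QT}) $Z_j(n)/n^{1/(d-1)}$ has a limit in $(0,\infty)$ for every $j\in\partial S$.
\end{enumerate}
\end{corollary}

Without leaves, Corollary \ref{discrete} (i) goes back to Pemantle \cite{Pem}. Limic and Volkov \cite{LV} handled the leaves by combining urn couplings, martingales and large deviations. The simplest earlier argument known to us is that of \cite{QT}. It treats the leaves through a timelines construction, laws of large numbers and martingale convergence. It then obtains (ii) by stochastic approximation, which requires hitting-time estimates for a frozen Markov chain, bounds on the solution of its Poisson equation and on the derivatives of that solution, and a bound on a quadratic variation. Here all these steps are replaced by three applications of one counting inequality, Lemma \ref{flux}.

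\begin{remark}
(a) The proof gives explicit bounds on $\EE T_j(\infty)$ and on the expected time integral of the squared distance to equilibrium (Propositions \ref{leaves} and \ref{core}).

(b) The rates of convergence are the subject of separate theorems in \cite{QT}, which we do not revisit.
\end{remark}

\subsection{Organization of the paper}
Section \ref{secflux} contains the counting inequality. Theorem \ref{main} is proved in Sections \ref{seccore} and \ref{secleaves}. Section \ref{secdiscrete}, which is not needed for the theorem, proves Proposition \ref{mixture} and Corollary \ref{discrete}.

\section{Entrances and exits}\label{secflux}

From now on $X$ is a cVRRW on a complete-like graph, and we often drop the time variable. Let $T_S:=\sum_{i\in S}T_i$ be the time spent in $S$ and $L(t):=t-T_S(t)$ the time spent on the leaves. For $i\in S$, let $L_i$ be the time spent on the leaves of $i$, and put
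$$
A_i:=T_S-T_i,\qquad \Lambda:=\sum_{k\in S}\lambda_k,\qquad p_i:=\frac{\lambda_i}{\Lambda},\qquad w:=\min_{k\in S}W_k.
$$
For $i\in S$ and a leaf $j$ of $i$, the rates are
\begin{equation}\label{rates}
\lambda_i=W_ie^{T_S-T_i+L_i}\geq we^{T_S-T_i},\qquad \lambda_j=W_je^{T_i}.
\end{equation}
They are continuous, non-decreasing, and smooth between the jumps of $X$. On $[0,t]$ they are at most $e^t\max_xW_x$, so the number of jumps up to time $t$ has finite mean.

The only probabilistic input is the meaning of a jump rate: if $x\sim y$ and $g$ is a bounded continuous adapted process, then
\begin{equation}\label{comp}
\EE\sum_{0<u\leq t}g(u)\one_{\{X_{u-}=x,\,X_u=y\}}=\EE\int_0^tg\,\lambda_y\,dT_x.
\end{equation}

\begin{lemma}\label{flux}
Let $g\geq0$ be a continuous, adapted, non-increasing process with $g(0)$ deterministic. For all $t\geq0$ and $i\in S$,
\begin{equation}\label{fluxS}
\EE\int_0^tg\,(\Lambda-\lambda_i)\,dT_i\leq g(0)+\EE\int_0^tg\,\lambda_i\,dA_i,
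\end{equation}
and for every leaf $j$ of $i$,
\begin{equation}\label{fluxL}
\EE\int_0^tg\,\lambda_i\,dT_j\leq g(0)+\EE\int_0^tg\,\lambda_j\,dT_i.
\end{equation}
\end{lemma}

\begin{proof}
Let $B\subset V$. Entrances to $B$ and exits from $B$ alternate. Hence each exit, except possibly the first, is paired with the entrance just before it, at which $g$ was at least as large. On every path, therefore,
$$
\sum_{u\leq t:\ X\text{ exits }B\text{ at }u}g(u)\ \leq\ g(0)+\sum_{u\leq t:\ X\text{ enters }B\text{ at }u}g(u).
$$
Take expectations using \eqref{comp}. If $B$ consists of $i$ and its leaves, the exits are the jumps from $i$ to $S\setminus\{i\}$ and the entrances are the reverse jumps, which gives \eqref{fluxS}. The choice $B=\{j\}$ gives \eqref{fluxL}.
\end{proof}

\begin{remark}
This kind of counting is familiar for reinforced walks on $\mathbb{Z}$. Tarr\`es pairs the two directions of crossing of an edge, weighted by reciprocal numbers of visits, in Section 2.2 of \cite{Tar}. The supermartingale of Chen and Kozma \cite{CK} relies on the monotonicity of similar weights.
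\end{remark}

\section{Proofs of the main results}

\subsection{cVRRW on the complete subgraph}\label{seccore}
We measure the distance from $(p_i)_{i\in S}$ to the uniform law by
$$
D:=\sum_{i\in S}\Big(p_i-\frac1d\Big)^2=\sum_{i\in S}p_i^2-\frac1d\in[0,1].
$$
The next proof compares $\log\Lambda$ with $(1-1/d)T_S$. Up to constants and leaf terms, their difference is the entropy of Losert and Akin \cite{LA}, which serves as a Lyapunov function in \cite{BT} and \cite{QT}. The weight $g$ below takes over the role of the solution of the Poisson equation in \cite{Ben} and \cite{QT}. Because $g$ is monotone, it leaves no error term to estimate.

\begin{proposition}\label{core}
With $C:=2/w+\log(\Lambda(0)/w)$, we have
$$
\EE\int_0^\infty D(t)\,dt\leq C+2\,\EE L(\infty).
$$
\end{proposition}

\begin{proof}
The derivative of $\log\Lambda$ equals $1-p_i$ when $X$ is at $i\in S$, and $p_i\leq1$ when $X$ is at a leaf of $i$. Also, some $k\in S$ has $T_k(t)\leq T_S(t)/d$, and $\Lambda\geq\lambda_k$. Together with \eqref{rates}, these facts give
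$$
\log w+\Big(1-\frac1d\Big)T_S(t)\leq\log\Lambda(t)\leq\log\Lambda(0)+t-\sum_{i\in S}\int_0^tp_i\,dT_i,
$$
so that
\begin{equation}\label{upper}
\sum_{i\in S}\int_0^tp_i\,dT_i\leq\frac{T_S(t)}{d}+L(t)+\log\frac{\Lambda(0)}{w}.
\end{equation}

Now fix $i\in S$ and take
$$
g:=\frac{2-p_i}{\Lambda}=\frac2\Lambda-\frac{\lambda_i}{\Lambda^2},\qquad\text{for which}\qquad g'=-\frac{2(1-p_i)\Lambda'+\lambda_i'}{\Lambda^2}\leq0
$$
and $0\leq g\leq 2/(dw)$. Adding $\EE\int_0^tg\lambda_i\,dT_i$ to both sides of \eqref{fluxS}, we get
$$
\EE\int_0^t(2-p_i)\,dT_i\leq\frac{2}{dw}+\EE\int_0^t(2p_i-p_i^2)\,dT_S.
$$
Sum over $i\in S$. The term $2\,\EE T_S(t)$ appears on both sides and cancels, leaving
\begin{equation}\label{lower}
\EE\int_0^t\sum_{i\in S}p_i^2\,dT_S\leq\frac2w+\EE\sum_{i\in S}\int_0^tp_i\,dT_i.
\end{equation}
By \eqref{upper} and \eqref{lower}, $\EE\int_0^tD\,dT_S\leq C+\EE L(t)$. Since $D\leq1$, we also have $\EE\int_0^tD\,dL\leq\EE L(t)$. Add the two bounds and let $t\to\infty$.
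\end{proof}

\subsection{cVRRW on complete-like graphs}\label{secleaves}
It remains to bound the time spent on the leaves. As in \cite{QT}, this is where a third vertex of $S$ is needed.

\begin{proposition}\label{leaves}
If $j$ is a leaf of $i\in S$, then
$$
\EE T_j(\infty)\leq\frac1{W_i}+\frac{W_j}{w}\Big(\frac1{W_i}+2\Big).
$$
\end{proposition}

\begin{proof}
The time $A_i$ is shared among $d-1\geq2$ vertices, so at each moment some $k\in S\setminus\{i\}$ has $T_k\leq A_i/2$. By \eqref{rates}, $\Lambda-\lambda_i\geq\lambda_k\geq we^{T_i+A_i/2}$, and hence
\begin{equation}\label{third}
\lambda_j\leq\frac{W_j}{w}\,e^{-A_i/2}\,(\Lambda-\lambda_i).
\end{equation}
Apply in turn \eqref{fluxL} with $g=1/\lambda_i$, then \eqref{third}, then \eqref{fluxS} with $g=e^{-A_i/2}/\lambda_i$. Both weights are non-increasing and start from $1/W_i$. We obtain
\begin{align*}
\EE T_j(t)-\frac1{W_i}\leq\EE\int_0^t\frac{\lambda_j}{\lambda_i}\,dT_i
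&\leq\frac{W_j}{w}\,\EE\int_0^t\frac{e^{-A_i/2}}{\lambda_i}\,(\Lambda-\lambda_i)\,dT_i\\
&\leq\frac{W_j}{w}\Big(\frac1{W_i}+\EE\int_0^te^{-A_i/2}\,dA_i\Big).
\end{align*}
The last integral is at most $2$. Let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{leaves} and \ref{core}, almost surely $L(\infty)<\infty$ and $\int_0^\infty D(t)\,dt<\infty$. The rest of the argument is deterministic.

The derivatives of $\log\lambda_i$ and $\log\Lambda$ lie in $[0,1]$, so $|p_i'|\leq p_i\leq1$ and $D$ is Lipschitz. An integrable Lipschitz function on $[0,\infty)$ tends to $0$. Thus $p_i\to1/d$ for all $i\in S$.

In particular, $\log\lambda_i-\frac1d\sum_{k\in S}\log\lambda_k\to0$. By \eqref{rates} and $T_S=t-L$, this says that
$$
T_i(t)-\frac td\ \longrightarrow\ \log W_i+L_i(\infty)-\frac1d\Big(\sum_{k\in S}\log W_k+2L(\infty)\Big),
$$
which is finite. Consequently $A_i=t-L-T_i\to\infty$, and \eqref{third} gives $\pi_j\leq\lambda_j/\Lambda\to0$ for every leaf $j$. Finally, $\pi_i=p_i\,(1-\sum_{j\in\partial S}\pi_j)\to1/d$ for $i\in S$.
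\end{proof}

\subsection{Application to the VRRW}\label{secdiscrete}
For completeness we include the passage to discrete time. The deduction of the corollary follows \cite{QT}. Let $Y_x(t)$ be the number of jumps of $X$ to $x$ during $(0,t]$. The intensity of $Y_x$ is $\lambda_x(t)\one_{\{X_t\sim x\}}=\lambda_x'(t)$, so its compensator is $\lambda_x(t)-W_x$.

\begin{proof}[Proof of Proposition \ref{mixture}]
As a function of the weights, the likelihood of a trajectory on $[0,t]$ is proportional to
$$
\prod_{x\in V}W_x^{Y_x(t)}\exp\big(-W_x(e^{N_x(t)}-1)\big).
$$
By Bayes' formula, given this trajectory, $W_x$ has the Gamma law with shape $Z_x(0)+Y_x(t)$ and rate $e^{N_x(t)}$. The conditional mean of $\lambda_x(t)$ is therefore $Z_x(0)+Y_x(t)$. This is the rate at which $X$, in its own filtration, jumps to a neighbor $x$. These rates are constant between jumps, so the next vertex is chosen with probability proportional to them, which is the rule of the VRRW.
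\end{proof}

\begin{proof}[Proof of Corollary \ref{discrete}]
Realize the VRRW as in Proposition \ref{mixture} and condition on the weights. By Theorem \ref{main} and \eqref{rates}, there are almost surely $c,c_j\in(0,\infty)$ such that
$$
e^{-(d-1)t/d}\lambda_i(t)\to c\quad(i\in S),\qquad e^{-t/d}\lambda_j(t)\to c_j\quad(j\in\partial S).
$$
The limit $c$ does not depend on $i$ because $p_i\to1/d$.

A counting process whose compensator is continuous and tends to infinity almost surely is a unit-rate Poisson process evaluated at that compensator (Chapter II in \cite{Bre}). The strong law for the Poisson process thus gives $Y_x(t)/\lambda_x(t)\to1$ almost surely, for every $x\in V$.

The $n$-th jump time $\eta_n$ tends to infinity, and we have $Z_x(n)=Z_x(0)+Y_x(\eta_n)$ and $n=\sum_xY_x(\eta_n)$. As $d\geq3$, it follows that $ne^{-(d-1)\eta_n/d}\to dc$. Hence $Z_i(n)/n\to1/d$ for $i\in S$, and $Z_j(n)/n^{1/(d-1)}\to c_j(dc)^{-1/(d-1)}$ for $j\in\partial S$.
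\end{proof}

\end{document}
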